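\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\interior}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the quadratic bound for the free space\\ of a translating box in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a box translate in $\R^3$ among disjoint polyhedral obstacles of total complexity $n$. Nivasch (2025) proved that its collision-free positions form a set of complexity $O(n^2)$, improving the $O(n^2\alpha(n))$ bound of Halperin and Yap. His proof goes through the combinations of robot features that can touch obstacles simultaneously.

We give a short, self-contained proof. The analysis of edge and face contacts is replaced by a pigeonhole argument: among the three edges at a vertex of the free space, two go up or two go down. The same proof gives Nivasch's bound for convex polygons whose edges come in parallel pairs, and extends the bound to all zonotopes.

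Keywords: motion planning, computational geometry, Minkowski sum, zonotope
\end{abstract}

\section{Introduction}

The collision-free positions of a polyhedral robot $B$ that translates among polyhedral obstacles form a polyhedral set $\F$, the \emph{free space}. Exact motion planning algorithms often construct this set, so one wants to bound its \emph{complexity}, the number of its vertices, edges, and faces; see \cite{HSS}. Throughout, $B$ is convex and fixed, and $n$ is the total complexity of the obstacles.

In the plane the complexity of $\F$ is $O(n)$ \cite{KLPS}. In $\R^3$ it can be $\Omega(n^2)$, and Aronov and Sharir \cite{AS} proved that it is always $O(n^2\log n)$. For some robots, such as a triangle, it can be $\Omega(n^2\alpha(n))$, where $\alpha$ is the inverse Ackermann function \cite{AS,N}. Halperin and Yap \cite{HY} obtained the upper bound $O(n^2\alpha(n))$ for a box and for a flat convex polygon. Nivasch \cite{N} removed the factor $\alpha(n)$ for a box, and for convex polygons that are \emph{fully parallel}, that is, whose edges come in parallel pairs.

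The proof in \cite{N}, the only one we know of, represents vertices of $\F$ as crossings between two envelopes of segments. Two envelopes can cross $\Theta(n\alpha(n))$ times, so that proof identifies three situations in which they cross only $O(n)$ times. It then examines the possible triples of robot features, and shows that each leads to one of these situations or can be counted by a separate argument. Polygonal robots require a second case analysis.

\subsection{Our results}

We give a simpler proof of the following theorem.

\begin{theorem}[Nivasch \cite{N}]\label{thm_box}
The free space of a box translating in $\R^3$ among polyhedral obstacles of total complexity $n$ has complexity $O(n^2)$.
\end{theorem}

The proof uses only one property of the box. Say that a convex polygon or polyhedron $B$ has \emph{long chords} if there is a $\delta>0$ such that every line parallel to an edge of $B$ either misses $B$ or meets it in a segment of length at least $\delta$.

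\begin{theorem}\label{thm_chords}
If $B$ has long chords, then its free space among polyhedral obstacles of total complexity $n$ in $\R^3$ has complexity $O(n^2)$, with a constant depending on $B$. In particular, this holds for all fully-parallel polygons and all zonotopes.
\end{theorem}

The idea is to cover $\partial\F$ by $O(n^2)$ planar convex sets, which we call \emph{cores}. We never bound the number of sides of a core. Instead, we show that each vertex of $\F$ can be recovered from some core in one of a constant number of ways. For instance, a vertex formed by edge and face contacts is the highest or the lowest point of a core. This one observation replaces the analysis of parallel edges, opposite envelopes, and slopes in \cite{N}.

Several ingredients are borrowed. The pigeonhole argument is the one in Seidel's proof of the asymptotic upper bound theorem \cite{Seidel}. The covering relation of Lemma \ref{lem_cover} and the charging in Case 3 of Section \ref{sec_count} are condensed from \cite{N}, which follows \cite{HY}. The observation that contacts of a single robot vertex give non-crossing segments is Nivasch's, and he also uses the convexity of an envelope between consecutive segment endpoints. Our contribution is to bring in the pigeonhole argument and to let one elementary lemma serve all contact types and all the robots above. No earlier result is used without proof.

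\section{Preliminaries}\label{sec_prelim}

The obstacles are pairwise disjoint bounded polyhedra with triangulated boundaries. A placement $v\in\R^3$ is \emph{free} if $B+v$ misses their interiors. We write $\oplus$ for the Minkowski sum.

\paragraph{Contacts and cells.}
A \emph{contact} is a pair $(f,g)$, where $f$ is a feature of $B$ and $g$ is a vertex, edge, or face of an obstacle. Features are relatively open, and the interior of $B$ counts as one. The placement $v$ \emph{realizes} $(f,g)$ if $f+v$ meets $g$, that is, if $v\in g\oplus(-f)$. A \emph{cell} is a maximal connected set of free placements that realize the same nonempty set of contacts. The contacts determine the local shape of $\F$, so every vertex, edge, and face of $\F$ is a union of cells. It therefore suffices to count cells.

\paragraph{General position assumption.}
Suppose the obstacles are pairwise disjoint tetrahedra $A_1,A_2,\ldots$, and put $K_i=A_i\oplus(-B)$. Each $K_i$ is a convex polytope of constant complexity, and
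\[
\F=\R^3\setminus\bigcup_i\interior K_i .
\]
The tetrahedra are in \emph{general position} if the following hold, as they do for a generic choice of vertices.
\begin{enumerate}[label=(G\arabic*)]
\item No face of a tetrahedron is parallel to a line through two vertices of $B$, and no edge of a tetrahedron is parallel to a two-dimensional feature of $B$.
\item No line is parallel to faces of two different tetrahedra and also to a plane through three vertices of $B$.
\item No point lies on the boundaries of four polytopes $K_i$. A point on the boundaries of three lies in the relative interiors of three facets whose planes meet only at that point.
\end{enumerate}
A \emph{triple point} is a point of $\F$ on the boundaries of three polytopes $K_i$. The following reduction is of a standard kind (compare \cite{AS,AST,N}). Its proof is in Section \ref{sec_genpos}.

\begin{lemma}\label{lem_reduction}
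For any obstacles of total complexity $n$, there is a family of $O(n)$ pairwise disjoint tetrahedra in general position such that the original free space has $O(n^2+T)$ cells, where $T$ is the number of triple points for the tetrahedra.
\end{lemma}

So in Sections \ref{sec_cores}--\ref{sec_chords} the obstacles are such tetrahedra, and our goal is to show that $T=O(n^2)$.

\paragraph{Types of facets.}
We take facets to be relatively open. By (G1), each facet of $K_i$ has the form $g\oplus(-f)$ with $\dim f+\dim g=2$. If $f$ is a vertex $p$ of $B$, then the facet is $\Delta-p$ for a face $\Delta$ of $A_i$, and we call it a \emph{vertex facet of type $p$}. Since the tetrahedra are disjoint,
\begin{equation}\label{eq_disjoint}
\text{vertex facets of the same type on different polytopes have disjoint closures.}
\end{equation}

\section{Strips and cores}\label{sec_cores}

Let $\phi$ be a facet of $K_i$, or a relatively open convex piece of one with $O(1)$ sides. A \emph{ruling} of $\phi$ is a linear function $h$, called the \emph{height}, whose level sets cut $\phi$ into parallel open segments, called \emph{rungs}. We require that the rungs not be parallel to a vertex facet of any other polytope. We picture the rungs as horizontal, so each has a left end and a right end.

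Call a height \emph{critical} if it is attained at a vertex of $\overline\phi$ or at a vertex of one of the convex polygons $K_j\cap\overline\phi$, $j\ne i$. There are $O(n)$ critical heights. They partition $\phi$ into $O(n)$ \emph{strips}: the single rungs at critical heights, and the open regions between consecutive critical heights.

A polytope $K_j$, $j\neq i$, contains the left ends either of all the rungs of a strip $\sigma$ or of none of them, and likewise for the right ends. If it contains all the left ends or all the right ends, we say that it \emph{covers} $\sigma$ (from the left or from the right). The \emph{core} of $\sigma$ is what remains of $\sigma$ after removing the interiors of the polytopes that cover it. Thus every free point of $\sigma$ lies in the core. A \emph{wall} of $\sigma$ is a vertex facet that belongs to a covering polytope and meets the core.

\begin{lemma}\label{lem_core}
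The core of a strip is convex. If $B$ has $r$ vertices, then a strip has at most $2r$ walls.
\end{lemma}

\begin{proof}
Let $K_j$ cover $\sigma$ from the left, and suppose its interior meets $\sigma$. Either $\sigma$ is a single rung, or $K_j\cap\overline\phi$ has no vertex in the height range of $\sigma$. In both cases $\sigma\cap\interior K_j$ is the part of $\sigma$ strictly to the left of some line. The situation on the right is symmetric. So the core is the intersection of $\sigma$ with half-planes, and it is convex.

If a vertex facet of this $K_j$ meets $\sigma$, then it meets $\sigma$ along that line. It crosses every rung of $\sigma$, and everything to its left lies in $\interior K_j$. Suppose two polytopes that cover $\sigma$ from the left have such facets of the same type. By \eqref{eq_disjoint}, one facet crosses $\sigma$ strictly to the left of the other, and so misses the core. Hence there is at most one wall of each type on each side.
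\end{proof}

\section{The case of a cubical robot}\label{sec_cube}

We now prove Theorem \ref{thm_box}. After an affine map, $B=[0,1]^3$.

Every facet other than a vertex facet is a parallelogram with a pair of axis-parallel sides of length $1$. Give it a ruling whose rungs are parallel to those sides. Next, for each three vertices of $B$, fix a nonzero linear function that takes the same value at all three, and rule every vertex facet by each of these functions. All these rulings are admissible by (G1) and (G2). There are $O(n)$ facets with $O(1)$ rulings each, so there are $O(n^2)$ strips in total.

\subsection{Covering}

\begin{lemma}\label{lem_cover}
\begin{enumerate}[label=\textup{(\alph*)}]
\item A strip of a parallelogram is covered by every other polytope that meets it. In particular, its core is exactly its free part.
\item Let $\phi_1=\Delta_1-p_1$ and $\phi_2=\Delta_2-p_2$ be vertex facets of $K_1$ and $K_2$ with a common point $v$, both ruled by a function $h$ with $h(p_1)=h(p_2)$. Then $K_2$ covers the strip of $\phi_1$ containing $v$, or $K_1$ covers the strip of $\phi_2$ containing $v$.
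\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polytope $K_j$ is a union of unit cubes. So if it meets a rung, then it meets the line of the rung in a closed segment of length at least $1$. The rung is an open segment of length $1$, so $K_j$ contains one of its ends.

(b) The level plane of $h$ through $v+p_1$ and $v+p_2$ cuts $\overline{\Delta_1}$ and $\overline{\Delta_2}$ in disjoint segments $s_1$ and $s_2$. The rung of $\phi_i$ through $v$ has closure $s_i-p_i$. The segment from $v+p_1$ to $v+p_2$ joins $s_1$ to $s_2$. Slide it parallel to itself, keeping its ends on $s_1$ and $s_2$, in a direction in which its length does not increase. The length stays positive because $s_1$ and $s_2$ are disjoint. Eventually one end reaches an endpoint of $s_1$ or $s_2$, say the endpoint $y$ of $s_1$. Then $y+\lambda(p_2-p_1)\in s_2$ for some $0<\lambda\le1$.

The point $w=y-p_1$ is an end of the rung of $\phi_1$ through $v$. By convexity, $B+w$ contains $y+\lambda(p_2-p_1)$, which lies in $A_2$. Hence $w\in K_2$.
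\end{proof}

\subsection{Counting triple points}\label{sec_count}

Let $v$ be a triple point, lying on facets $\phi_1,\phi_2,\phi_3$ of polytopes $K_1,K_2,K_3$. If all three are vertex facets, then their types are distinct by \eqref{eq_disjoint}, and we use the ruling chosen for these three types. Otherwise we look only at strips of the parallelograms. Let $\sigma_i$ be the strip of $\phi_i$ that contains $v$. Since $v$ is free, it lies in the core of $\sigma_i$.

We charge $v$ to one of the strips $\sigma_i$, in such a way that every strip is charged $O(1)$ times.

\paragraph{Case 1: All three facets are parallelograms.}
Fix, once and for all, a generic linear function $\ell$. Near $v$, the free space is a cone with three edges, any two of which span the free part of one of the facets $\phi_i$. Either $\ell$ increases along two of these edges, or it decreases along two of them. So for some $i$, the point $v$ is a strict local extremum of $\ell$ on $\F\cap\phi_i$. The core of $\sigma_i$ is a convex subset of $\F\cap\phi_i$, by Lemmas \ref{lem_core} and \ref{lem_cover}(a). Hence $v$ is the unique minimum or the unique maximum of $\ell$ on this core. Charge $v$ to $\sigma_i$. Each strip is charged at most twice.

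\paragraph{Case 2: After renumbering, $K_2$ and $K_3$ both cover $\sigma_1$, and $\phi_2$ is a vertex facet.}
Then $\phi_2$ is a wall of $\sigma_1$, and it meets the core in an interval containing $v$. The line of this interval enters $\interior K_3$ at $v$, and $\interior K_3$ is disjoint from the core. So $v$ is an endpoint of the interval. Charge $v$ to $\sigma_1$. A strip has at most $16$ walls, so it is charged at most $32$ times.

\paragraph{Case 3: Neither of the above.}
By Lemma \ref{lem_cover}(a), Case 2 includes every triple point with facets of both kinds. So all three facets are now vertex facets, and no $\sigma_i$ is covered by both of the other polytopes. Applying Lemma \ref{lem_cover}(b) to the three pairs, we find that the coverings form a cycle. After renumbering, $\phi_{i+1}$ is a wall of $\sigma_i$ for every $i$ modulo $3$.

Give each strip a \emph{reference height}. For a single rung this is its height. For any other strip it is a height just above the bottom of the strip, lower than every larger critical height of any facet ruled by the same function. The height ranges of $\sigma_1,\sigma_2,\sigma_3$ have the point $h(v)$ in common. So the reference height of one of these strips lies in all three ranges: take a single rung if there is one, and otherwise the strip with the highest bottom. By cyclic symmetry, let this strip be $\sigma_1$, and charge $v$ to it.

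Given $\sigma_1$, there are at most $16$ choices for its wall $\phi_2$. Then $\sigma_2$ is determined, being the strip of $\phi_2$ at the reference height of $\sigma_1$. There are at most $16$ choices for its wall $\phi_3$, and the three facets determine $v$. So each strip is charged at most $16^2$ times.

\medskip
There are $O(n^2)$ strips, so $T=O(n^2)$. With Lemma \ref{lem_reduction}, this proves Theorem \ref{thm_box}. \qed

\section{The case of a robot with long chords}\label{sec_chords}

\begin{proof}[Proof of Theorem \ref{thm_chords}]
Only Lemma \ref{lem_cover}(a) needs attention. A facet that is not a vertex facet is either a parallelogram with an edge of $-B$ as a side, up to translation, or a translate of a two-dimensional feature of $-B$. In both cases it has a side parallel to an edge of $B$, and we take the rungs in that direction. Cut the facet into $O(1)$ convex pieces with rungs of length at most $\delta$, by lines that avoid the triple points. (For a parallelogram, use lines parallel to its other sides.)

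Each $K_j$ is a union of translates of $-B$. So if it meets a rung, then it meets the line of the rung in a segment of length at least $\delta$, and it contains an end of the rung. Thus Lemma \ref{lem_cover}(a) holds for the pieces. Section \ref{sec_cube} now applies with the pieces in place of the parallelograms, and with $2r$ in place of $16$.

A fully-parallel polygon has long chords, because a chord parallel to a pair of edges is at least as long as the shorter of the two. A zonotope is a Minkowski sum of segments. Each of its edges is parallel to one of these segments, and every chord in that direction is at least as long as the segment.
\end{proof}

\section{On the general position assumption}\label{sec_genpos}

It remains to prove Lemma \ref{lem_reduction}. Here $B$ is any fixed convex polygon or polyhedron. A $k$-cell is a cell of dimension $k$. The boundary of a cell is a union of cells of lower dimension.

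\paragraph{Passing to tetrahedra.}
Behind each boundary triangle, inside its obstacle, place a very flat tetrahedron with that triangle as base and with its apex over the centroid. These $O(n)$ tetrahedra have disjoint interiors, and every free placement stays free if they replace the obstacles.

A robot that meets an obstacle boundary is free unless it enters an obstacle near one of the meeting points. Whether it does so depends only on the two features that meet there. Hence a new cell that meets an old cell is contained in it, and it suffices to count the new cells. From now on, $\F$ and $K_i$ refer to these tetrahedra.

\paragraph{Reduction to regular cells.}
Let $S$ be the union of the $O(n)$ closed segments obtained as a tetrahedron edge minus a robot vertex, or as a tetrahedron vertex minus a robot edge. It contains the edges of every $K_i$, and the boundary of every two-dimensional set $g\oplus(-f)$. Each cell lies in $S$ or misses it. The convex sets $g\oplus(-f)$ cut each segment into $O(n)$ parts. So $S$ contains $O(n^2)$ cells, even if a cell is counted once for every segment containing it.

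Call the other cells \emph{regular}. Near a point of a regular cell, $\F$ is the convex cone cut out by the planes of the facets through that point, and the cell is the intersection of these planes.

Every $2$-cell has a $1$-cell on its boundary. Suppose a $1$-cell lies on edges of $k$ polytopes. In a transversal plane these appear as $k$ wedges, and the other polytopes touching the cell appear as half-planes. So the $1$-cell borders at most $2k+2$ two-dimensional cells. The sum of $k$ over all $1$-cells is $O(n^2)$. It therefore suffices to count regular $0$-cells and regular $1$-cells.

\paragraph{Perturbation.}
Shrink each tetrahedron about its centroid by the factor $1-\eta$, and then move its vertices generically by at most $\eta^2$. For small $\eta$ the tetrahedra become disjoint and in general position. Let $\F'$ be their free space and $T$ the number of triple points.

Fix a point $v$ in each regular cell. In a small fixed ball about $v$ the perturbed polytopes have no edges. There, each facet plane through $v$ has receded into its polytope by $c\eta+O(\eta^2)$, for some $c>0$ depending on the facet. So after magnification by $1/\eta$ about $v$, the set $\F'$ converges to a convex polyhedron $Q$ with nonempty interior, cut out by translates of these planes.

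If $v$ is a $0$-cell, then $Q$ has a vertex, so $\F'$ has a triple point within $O(\eta)$ of $v$. Thus, for small $\eta$, there are at most $T$ regular $0$-cells.

If $v$ lies in a $1$-cell, then the cross-section of $Q$ perpendicular to the cell has a corner. So an edge of $\F'$ passes within $O(\eta)$ of $v$, along two facets $\phi',\psi'$ whose planes tend to those of nonparallel facets $\phi,\psi$ containing the cell. Assign the cell to this edge. Each edge of this kind ends at a triple point or at an end of the segment $\phi'\cap\psi'$, so there are $O(n^2+T)$ of them.

Finally, several $1$-cells may be assigned to the same edge. By passing to a sequence $\eta\to0$, we may assume that this grouping does not depend on $\eta$. The cells of a group then lie on one segment $\phi\cap\psi$, and the parts of the segment between them are free. Charge each cell of the group, except the last, to its endpoint $w$ facing the next one.

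The $0$-cell $w$ lies in $S$. Otherwise the local cone at $w$ would contain the line of $\phi\cap\psi$, so all facet planes through $w$ would contain this line, and the $1$-cell would continue past $w$. Moreover, near $w$ the set $\F$ lies in the wedge bounded by $\phi$ and $\psi$, so no other line through $w$ is free on both sides of $w$. Hence each of the $O(n^2)$ zero-dimensional cells in $S$ is charged at most twice, and there are $O(n^2+T)$ regular $1$-cells. \qed

\section{Discussion and open problems}

The shape of the robot matters only in Lemma \ref{lem_cover}(a). Some hypothesis is needed there, as the $\Omega(n^2\alpha(n))$ construction for a triangle shows \cite{AS,N}. In that construction, obstacles near a vertex of the robot block arbitrarily short intervals in the direction of the opposite edge, so a rung can have many free parts.

For an arbitrary convex polyhedral robot, the best bounds we know of are still $\Omega(n^2\alpha(n))$ and $O(n^2\log n)$. Lemmas \ref{lem_core} and \ref{lem_cover}(b) hold for every convex robot, so an improved upper bound needs only to handle the triple points that involve an edge or face contact.

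\end{document}
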